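\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[hmargin=30mm,vmargin=34mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
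\newtheorem*{conventions}{Remark}


\begin{document}

\title[On the components of the geometric fixed points]{On the components of the geometric fixed points of real topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H\o genhaven's formula for $\pi_0$ of the derived geometric fixed points of the real topological Hochschild homology of a ring with anti-involution. The proof takes place in B\"okstedt's model, and needs neither an approximation lemma nor a comparison with another model.
\end{abstract}

\maketitle

\section*{Introduction}

In their work \cite{HM15} on real algebraic $K$-theory, Hesselholt and Madsen refined B\"okstedt's topological Hochschild homology to a functor $\THR$ on rings with anti-involution. Its values are equivariant for the group $G=\Gal(\C/\R)$, and H\o genhaven \cite{Hoe} determined $\pi_0$ of their derived $G$-geometric fixed points.

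We know of two earlier proofs of her formula. The original one reduces to a single mapping space in each simplicial degree. For this it uses that $\THR$ is an equivariant $\Omega$-spectrum \cite{Hoe16}, together with Dotto's equivariant version of B\"okstedt's approximation lemma \cite{Do}. The second is due to Dotto, Moi, Patchkoria and Reeh \cite[Sect.~2]{DMPR}, who identify $\THR$ with a derived smash product over the Hill--Hopkins--Ravenel norm. This determines the whole geometric fixed point spectrum, and the formula for $\pi_0$ follows quickly. The work there lies in the comparison of models, which involves real $I$-spaces, flat equivariant spectra and the geometric fixed points of the norm.

The proof given here uses none of these results. We pass to geometric fixed points \emph{before} analysing the homotopy colimits in B\"okstedt's construction. Each mapping space then becomes a desuspended suspension spectrum, which is connective. On connective spectra $\pi_0$ turns homotopy colimits into ordinary colimits, so there is nothing to approximate. The resulting groups are generated by maps of the form $x\mapsto rx$, and on these the face maps can be read off exactly.

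Section~1 recalls the construction and its fixed points. Section~2 contains the general facts about spectra that we need. In Section~3 we prove the following theorem of \cite{Hoe}. Here $\alpha\colon R^{\op}\to R$ is a ring isomorphism with $\alpha^2=\id$, the subgroup $R^\alpha$ consists of the elements it fixes, $N(r)=r+\alpha(r)$, and
\[
M=R^\alpha/N(R).
\]

\begin{bigthm}\label{A}
For every ring with anti-involution $(R,\alpha)$ there is an isomorphism of abelian groups
\[
\pi_0\big((\THR(R,\alpha)^c)^{gG}\big)\cong (M\otimes_\Z M)/I,
\]
where $I$ is generated by the classes of $\alpha(s)rs\otimes t-r\otimes st\alpha(s)$ with $r,t\in R^\alpha$ and $s\in R$.
\end{bigthm}

Equivalently, the group is $M\otimes_RM$ for the actions $[r]\cdot s=[\alpha(s)rs]$ and $s\cdot[t]=[st\alpha(s)]$.

Several ingredients are borrowed. Subdividing and then taking the coequalizer of two face maps is the plan of \cite{Hoe}. Restricting equivariant maps to fixed points is the classical source of the cyclotomic structure \cite{BHM,HM97}. It is applied stably to B\"okstedt's construction, for cyclic groups, in \cite[Sect.~III.4]{NS} and \cite{DMPSW}. For even $i$, the conclusions of Lemma~\ref{smith} appear in \cite[Lemma~6.3.2]{Do} and \cite{Hoe}; we prove the lemma afresh by the method of Smith \cite{Sm}. Our contribution is the direct argument that combines these ingredients.

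\begin{conventions}
Spaces are compactly generated weak Hausdorff. Maps and homotopy colimits are pointed, and homotopy colimits are given by the Bousfield--Kan formula. The generator of $G$ is $\omega$, and $\C$ is the regular representation, with $\omega$ acting by conjugation. A simplicial set and its realization are denoted by the same symbol. Tensor products without subscript are over $\Z$.
\end{conventions}

\section{The real B\"okstedt construction}

Let $S^n$ be the $n$-fold smash power of $\Delta^1/\partial\Delta^1$. For an abelian group $L$, let $L(S^n)=L[S^n]/L[*]$, and for $\ell\in L$ let
\[
\lambda_\ell\colon S^n\to L(S^n),\qquad x\mapsto \ell x .
\]
Then $L(S^n)$ is an Eilenberg--Mac\,Lane space, and $\ell\mapsto[\lambda_\ell]$ is an isomorphism $L\to\pi_nL(S^n)$. The spaces $HR_n=R(S^n)$ form a symmetric ring spectrum, with unit $\lambda_1$ and with the biadditive product $rx\wedge sy\mapsto rs(x\wedge y)$. We let $\omega$ act on $S^n$ by reversing the order of the smash factors, and on $HR_n$ by $\omega(rx)=\alpha(r)\,\omega x$.

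The category $\I$ has the sets $\{1,\dots,i\}$, $i\geq0$, as objects and the injections as morphisms. Write $\theta^\omega$ for the conjugate of a morphism $\theta$ by the order reversals of its source and target. For $\bi=(i_0,\dots,i_k)$ put
\[
S_\bi=S^{i_0}\wedge\dots\wedge S^{i_k},\qquad A_\bi=HR_{i_0}\wedge\dots\wedge HR_{i_k},
\]
and for a pointed $G$-space $X$ put
\[
T_X[k]=\hocolim_{\bi\in\I^{k+1}}\Map(S_\bi,A_\bi\wedge X).
\]
A morphism of $\I^{k+1}$ acts as follows. It smashes a map with the identity of the new sphere coordinates, absorbs these into the corresponding factors $HR_{i_l}$ by $(rx)\wedge y\mapsto r(x\wedge y)$, and reorders the coordinates as the injections prescribe.

The face $d_l$ concatenates the indices in positions $l$ and $l+1$ and multiplies the corresponding factors, with positions read modulo $k+1$. The degeneracies insert the index $0$ and the unit $S^0\to HR_0$. The involution $w_k$ acts on $\I^{k+1}$ by
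\[
(\theta_0,\theta_1,\dots,\theta_k)\mapsto(\theta_0^\omega,\theta_k^\omega,\dots,\theta_1^\omega).
\]
It acts on mapping spaces by conjugation, reversing the order of the factors in positions $1,\dots,k$ and applying $\omega$ to every factor, including $X$. The $w_k$ and the reversals of the simplices $\Delta^k$ define a $G$-action on the realization. By definition \cite[Sects.~1--2]{Hoe}, the underlying $G$-spectrum of $\THR(R,\alpha)$ has
\[
\THR(R,\alpha)(V)=\big|T_{S^V}[-]\big|,
\]
with structure maps induced by $f\wedge y\mapsto f(-)\wedge y$.

Elements $r_0,\dots,r_k\in R$ determine an \emph{elementary map}
\[
e_\bi(r_0,\dots,r_k)=\lambda_{r_0}\wedge\dots\wedge\lambda_{r_k}\colon S_\bi\to A_\bi .
\]
Each operation above treats the sphere coordinates of the source and of the target in the same way. Hence the following are equalities of maps, for every morphism $\theta\colon\bi\to\bj$ and for $l<k$:
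\begin{align}
\theta_*e_\bi(r_0,\dots,r_k)&=e_\bj(r_0,\dots,r_k),\label{nat}\\
d_l\,e_\bi(r_0,\dots,r_k)&=e_{d_l\bi}(r_0,\dots,r_lr_{l+1},\dots,r_k),\label{face}\\
d_k\,e_\bi(r_0,\dots,r_k)&=e_{d_k\bi}(r_kr_0,r_1,\dots,r_{k-1}),\label{last}\\
w_k\,e_\bi(r_0,\dots,r_k)&=e_{w_k\bi}(\alpha(r_0),\alpha(r_k),\dots,\alpha(r_1)).\label{inv}
\end{align}

To describe the fixed points we use Segal's subdivision \cite[App.~1]{Seg73}. This is the simplicial space $[k]\mapsto T_X[2k+1]$, with faces $d_l^e=d_ld_{2k+1-l}$ and degeneracies $s_l^e=s_ls_{2k+1-l}$. The maps $w_{2k+1}$ act on it simplicially, and its realization is naturally $G$-homeomorphic to $|T_X[-]|$.

Let $\J\subset\I$ be the subcategory of morphisms with $\theta^\omega=\theta$. The subcategory of $\I^{2k+2}$ fixed by $w_{2k+1}$ is
\[
\D_k=\J\times\I^k\times\J,
\]
where $c=(i,n_1,\dots,n_k,j)$ stands for $(i,n_1,\dots,n_k,j,n_k,\dots,n_1)$. For $c\in\D_k$ the spaces $S_c$ and $A_c$ are thus $G$-CW-complexes.

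Realization commutes with $G$-fixed points \cite[Cor.~11.6]{May}. A homotopy colimit is the realization of a wedge indexed by chains of morphisms, and its fixed points come from the fixed chains. Therefore
\begin{equation}\label{fix}
|T_X[-]|^G\cong\Big|[k]\mapsto\hocolim_{c\in\D_k}\Map(S_c,A_c\wedge X)^G\Big|.
\end{equation}

\section{The geometric fixed point spectrum}

By a \emph{spectrum} we mean pointed spaces $E_m$ with maps $E_m\wedge S^1\to E_{m+1}$. Its homotopy groups are $\pi_qE=\colim_m\pi_{q+m}E_m$, and it is \emph{connective} if they vanish for $q<0$. Define spectra $F_c$ and a simplicial spectrum $E[-]$ by
\[
(F_c)_m=\Map(S_c,A_c\wedge S^{m\C})^G,\qquad E[k]=\hocolim_{c\in\D_k}F_c ,
\]
where the structure maps use $(S^\C)^G=S^1$.

\begin{lemma}\label{free}
Let $K$ be a pointed $G$-CW-complex of dimension at most $n$, and let $Y$ be a pointed $G$-space whose underlying space is $n$-connected. Then restriction $[K,Y]^G\to[K^G,Y^G]$ is a bijection.
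\end{lemma}

\begin{proof}
Outside $K^G$ there are only free cells. The obstructions to extending a map, or a homotopy, over such cells lie in the groups $\pi_qY$ with $q\leq n$.
\end{proof}

\begin{prop}\label{model}
There are isomorphisms
\[
\pi_0\big((\THR(R,\alpha)^c)^{gG}\big)\cong\pi_0|E[-]|,\qquad
\pi_qF_c\cong\colim_m\,[S_c^G\wedge S^{q+m},A_c^G\wedge S^m],
\]
the second of which is given by restriction to fixed points.
\end{prop}

\begin{proof}
Let $\widetilde EG$ be a contractible pointed $G$-CW-complex with fixed points $S^0$. For any orthogonal $G$-spectrum $T$, the group $\pi_0$ of the derived geometric fixed points is
\[
\pi_0^G(\widetilde EG\wedge T)=\colim_m\,[S^{m\C},\widetilde EG\wedge T(m\C)]^G;
\]
see \cite[Prop.~V.4.17]{MM}. The space $\widetilde EG\wedge T(m\C)$ is contractible and has fixed points $T(m\C)^G$. By Lemma~\ref{free} the colimit is $\colim_m\pi_m(T(m\C)^G)$. For $T=\THR(R,\alpha)$ this is $\pi_0|E[-]|$, because \eqref{fix} is compatible with the structure maps.

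Next, $\pi_{q+m}(F_c)_m=[S_c\wedge S^{q+m},A_c\wedge S^{m\C}]^G$. The target is $(2m-1)$-connected, so Lemma~\ref{free} applies as soon as $m>q+\dim S_c$.
\end{proof}

Call a simplicial spectrum \emph{good} if, at each spectrum level, its terms are well-pointed and its degeneracies are closed cofibrations. The next two lemmas are standard; compare \cite[Sect.~3]{DMPSW} for the second.

\begin{lemma}\label{real}
If $Y[-]$ is a good simplicial spectrum with connective terms, then $|Y[-]|$ is connective and
\[
\pi_0Y[1]\xrightarrow{d_0-d_1}\pi_0Y[0]\longrightarrow\pi_0|Y[-]|\longrightarrow0
\]
is exact. If $F$ is a diagram of connective spectra with well-pointed levels, then $\hocolim F$ is connective and $\pi_0\hocolim F=\colim\pi_0F$.
\end{lemma}

\begin{proof}
For a good simplicial space, the fat realization is homotopy equivalent to the realization \cite[Prop.~A.1]{Seg74}. We may also collapse the contractible fat realization of the base point. The skeleta of the resulting spectrum have quotients $Y[p]\wedge S^p$, which have no homotopy below degree $p$. The first connecting map is $\pm(d_0-d_1)$. The long exact sequences now give the first claim.

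For the second, apply the first to $[p]\mapsto\bigvee_{c_0\to\dots\to c_p}F_{c_0}$, using that $\pi_*$ takes wedges to direct sums.
\end{proof}

\begin{lemma}\label{good}
The spectra $F_c$ have well-pointed levels, and $E[-]$ is good.
\end{lemma}

\begin{proof}
Let $Y\subset Y'$ be a pair of pointed $G$-CW-complexes. Choose an invariant function $u$ and an equivariant homotopy $h_t$ exhibiting it as an NDR pair. Then $f\mapsto\max(u\circ f)$ and $f\mapsto h_t\circ f$ exhibit $\Map(S_c,Y)^G\subset\Map(S_c,Y')^G$ as an NDR pair. Taking $Y=*$ shows that $(F_c)_m$ is well-pointed.

A degeneracy is induced by an embedding $\D_k\to\D_{k+1}$ and by the inclusions $A_c\subset A_c\wedge HR_0\wedge HR_0$. By the above, these give closed cofibrations of mapping spaces. So $E[k+1]_m$ is built from $E[k]_m$ by pushouts along closed cofibrations
\[
(P\wedge\Delta^p_+)\cup(P'\wedge\partial\Delta^p_+)\subset P'\wedge\Delta^p_+ ,
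\]
one for each nondegenerate chain $c_0\to\dots\to c_p$ in $\D_{k+1}$, in order of increasing $p$. Here $P'=(F_{c_0})_m$, and $P$ is the corresponding space over $\D_k$ if the chain lies in $\D_k$, and is the base point otherwise. Taking $P=*$ throughout shows that each $E[k]_m$ is well-pointed.
\end{proof}

\section{The group of components}

The fixed simplices of $S^i$ are the palindromes, so the first $\lceil i/2\rceil$ coordinates identify $(S^i)^G$ with $S^{\lceil i/2\rceil}$. If $r\in R^\alpha$, then $\lambda_r\colon S^i\to HR_i$ is equivariant.

\begin{lemma}\label{smith}
Let $d=\lceil i/2\rceil$. The space $HR_i^G$ is $(d-1)$-connected. If $i\geq2$, then $r\mapsto[\lambda_r^G]$ induces an isomorphism $M\to\pi_d(HR_i^G)$.
\end{lemma}

\begin{proof}
Consider the following simplicial subgroups of $HR_i$ and subquotients of $R$:
\[
Z^\pm=\ker(1\mp\omega),\qquad B^\pm=\im(1\pm\omega),\qquad M^\pm=\ker(1\mp\alpha)/\im(1\pm\alpha).
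\]
Thus $Z^+=HR_i^G$ and $M^+=M$. There are exact sequences of simplicial abelian groups
\[
0\to Z^\mp\to HR_i\xrightarrow{1\pm\omega}B^\pm\to0,\qquad
0\to B^\pm\to Z^\pm\xrightarrow{\ b\ }M^\pm(S^d)\to0,
\]
where $b$ records the classes of the coefficients of the fixed simplices. To see the second, split $HR_i$ in each degree over the orbits of simplices other than the base point. A free orbit contributes $0$ to $Z^\pm/B^\pm$, and a fixed simplex contributes $M^\pm$. The resulting isomorphism $M^\pm(S^d)\to Z^\pm/B^\pm$ is induced by $S^d\subset S^i$, so it is simplicial.

By the first sequence, $\pi_qB^\pm$ injects into $\pi_{q-1}Z^\mp$ for $q<i$. By the second, $\pi_qB^\pm$ surjects onto $\pi_qZ^\pm$ for $q<d$. Since $d\leq i$, induction from $\pi_{-1}=0$ gives $\pi_qB^\pm=\pi_qZ^\pm=0$ for $q<d$.

If $i\geq2$, then $d<i$, and so $\pi_dB^+=0$ as well. Hence $b_*\colon\pi_dZ^+\to\pi_dM(S^d)=M$ is an isomorphism. It sends $[\lambda_r^G]$ to $[r]$.
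\end{proof}

Let $c\in\D_k$, let $r,t\in R^\alpha$ and let $s_1,\dots,s_k\in R$. By \eqref{inv}, the elementary map
\[
e_c\big(r,s_1,\dots,s_k,t,\alpha(s_k),\dots,\alpha(s_1)\big)
\]
is equivariant. It is therefore a point of $(F_c)_0$, and we write $\langle r,s_1,\dots,s_k,t\rangle_c$ for its class in $\pi_0F_c$. By \eqref{nat}, every morphism of $\D_k$ preserves these classes. Since $\D_k$ has the initial object $(0,\dots,0)$, their images in $\pi_0E[k]$ do not depend on $c$. We denote these images by $\langle r,s_1,\dots,s_k,t\rangle$.

\begin{prop}\label{terms}
The spectrum $E[k]$ is connective, and there is an isomorphism
\[
M\otimes R^{\otimes k}\otimes M\to\pi_0E[k],\qquad
[r]\otimes s_1\otimes\dots\otimes s_k\otimes[t]\mapsto\langle r,s_1,\dots,s_k,t\rangle .
\]
\end{prop}

\begin{proof}
Put $L=M\otimes R^{\otimes k}\otimes M$ and let $c=(i,n_1,\dots,n_k,j)$. A fixed point of $S_c$ or $A_c$ is determined by its first $k+2$ factors. So $S_c^G$ is a sphere of dimension $d=\lceil i/2\rceil+n_1+\dots+n_k+\lceil j/2\rceil$, and
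\[
A_c^G=HR_i^G\wedge HR_{n_1}\wedge\dots\wedge HR_{n_k}\wedge HR_j^G .
\]
By Proposition~\ref{model}, $\pi_qF_c$ is the stable homotopy group $\pi^s_{q+d}(A_c^G)$. The class $\langle r,s_1,\dots,s_k,t\rangle_c$ corresponds to $\lambda_r^G\wedge\lambda_{s_1}\wedge\dots\wedge\lambda_{s_k}\wedge\lambda_t^G$. By Lemma~\ref{smith} the space $A_c^G$ is $(d-1)$-connected, so $F_c$ is connective. Lemmas~\ref{real} and~\ref{good} show that $E[k]$ is connective and that
\[
\pi_0E[k]=\colim_{c\in\D_k}\pi_0F_c .
\]

Call $c$ \emph{large} if $i,j\geq2$ and all $n_l\geq1$. In this case the lowest homotopy groups of the factors of $A_c^G$ are $M,R,\dots,R,M$, and they lie in positive degrees. By the Hurewicz and K\"unneth theorems, smash product identifies their tensor product with $\pi_d^s(A_c^G)$. In other words,
\[
\varepsilon_c\colon L\to\pi_0F_c,\qquad
[r]\otimes s_1\otimes\dots\otimes s_k\otimes[t]\mapsto\langle r,s_1,\dots,s_k,t\rangle_c,
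\]
is an isomorphism. Any morphism $\theta\colon c\to c'$ between large objects satisfies $\theta_*\varepsilon_c=\varepsilon_{c'}$, and all the $\varepsilon_c$ induce the same map $\varepsilon\colon L\to\colim\pi_0F_c$. This is the map in the statement.

Finally, define an endofunctor of $\D_k$ by
\[
c\mapsto c^+=(1+i+1,\ n_1+1,\ \dots,\ n_k+1,\ 1+j+1),
\]
extending morphisms by the identity on the new elements. Its values are large, and the inclusions $\iota\colon c\to c^+$ form a natural transformation. Every element of the colimit thus comes from a large object, so $\varepsilon$ is surjective. The maps $\varepsilon_{c^+}^{-1}\iota_*\colon\pi_0F_c\to L$ are compatible with all morphisms, by naturality of $\iota$. They induce a left inverse of $\varepsilon$, so $\varepsilon$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{model} we must compute $\pi_0|E[-]|$. By Lemmas~\ref{real} and~\ref{good} and Proposition~\ref{terms}, this group is the cokernel of
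\[
d_0^e-d_1^e\colon M\otimes R\otimes M\to M\otimes M .
\]
The generator $\langle r,s,t\rangle$ of the source is represented by the elementary map with entries $(r,s,t,\alpha(s))$. As $d_0^e=d_0d_3$ and $d_1^e=d_1d_2$, formulas \eqref{face} and \eqref{last} give
\[
d_0^e\langle r,s,t\rangle=\langle\alpha(s)rs,\,t\rangle,\qquad
d_1^e\langle r,s,t\rangle=\langle r,\,st\alpha(s)\rangle .
\]
Hence the image of $d_0^e-d_1^e$ is exactly $I$.
\end{proof}

\begin{remark}
The isomorphism is explicit. Taking $c=(0,0)$, the element $[r]\otimes[t]$ corresponds to the class of the fixed point $r\wedge t\in HR_0\wedge HR_0$. In particular the isomorphism is natural in $(R,\alpha)$. The proof also shows that the derived geometric fixed points are connective, since the first part of Proposition~\ref{model} holds in every degree by the same argument.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.

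\bibitem{Do} E.~Dotto, \emph{Stable real $K$-theory and real topological Hochschild homology}, Ph.D. thesis, University of Copenhagen, 2012, arXiv:1212.4310.

\bibitem{DMPSW} E.~Dotto, C.~Malkiewich, I.~Patchkoria, S.~Sagave and C.~Woo, \emph{Comparing cyclotomic structures on different models for topological Hochschild homology}, J. Topol. \textbf{12} (2019), arXiv:1707.07862.

\bibitem{DMPR} E.~Dotto, K.~Moi, I.~Patchkoria and S.~P.~Reeh, \emph{Real topological Hochschild homology}, J. Eur. Math. Soc. \textbf{23} (2021), 63--152.

\bibitem{HM97} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology \textbf{36} (1997), 29--101.

\bibitem{HM15} L.~Hesselholt and I.~Madsen, \emph{Real algebraic $K$-theory}, manuscript, 2015.

\bibitem{Hoe16} A.~H\o genhaven, \emph{Real topological cyclic homology of spherical group rings}, arXiv:1611.01204.

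\bibitem{Hoe} A.~H\o genhaven, \emph{On the geometric fixed points of real topological Hochschild homology}, arXiv:1710.01817.

\bibitem{MM} M.~A.~Mandell and J.~P.~May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002), no.~755.

\bibitem{May} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{Seg73} G.~Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

\bibitem{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Sm} P.~A.~Smith, \emph{Transformations of finite period}, Ann. of Math. \textbf{39} (1938), 127--164.

\end{thebibliography}

\end{document}
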